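# A convexity proof of the vanishing discount theorem for potential mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masoero proved that the normalized discounted value functions $\bar V_\delta$ of a potential mean field game converge to a corrector as $\delta\to0$, and he identified the limit. We give a simpler proof under the same hypotheses. Convergence follows from one observation, proved by taking a convex combination: a critical subsolution that lies below $\bar V_\varepsilon$ also lies below $\bar V_\delta$ for every $\delta\le\varepsilon$. The formula for the limit then takes one integration in time. The proof uses no Mather theory and no smooth test functions on the Wasserstein space.

## 1. The theorem

### Setting

Let $\mathcal P$ be the compact space of probability measures on $\mathbb T^d$, with the 1-Wasserstein distance $\mathbf d$. The hypotheses are those of [M2].

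* **(H1)** $H\in C^2(\mathbb T^d\times\mathbb R^d)$, and $D_{pp}H$ is Lipschitz in $p$, uniformly in $x$. For some $C>0$ and $\theta\in(0,1)$,
$$C^{-1}I\le D_{pp}H\le CI,\qquad |D_{xx}H|\le C(1+|p|)^{1+\theta},\qquad |D_{xp}H|\le C(1+|p|)^\theta .$$
* **(H2)** $\mathcal F:\mathcal P\to\mathbb R$ is $C^2$. Its derivative $F(x,m)$ is twice differentiable in $x$, and $D_{xx}F$ is bounded.

By periodicity $D_xF$ is bounded, so $\mathcal F$ is Lipschitz. The conjugate $H^*(x,a)=\sup_p\{a\cdot p-H(x,p)\}$ is locally Lipschitz and convex in $a$, and $C^{-1}|a|^2-C\le H^*(x,a)\le C(1+|a|^2)$.

A *trajectory* is a pair $(m_t,\alpha_t)_{t\ge0}$ such that $m$ is continuous in $\mathcal P$, $\int_0^T\!\int|\alpha_t|^2dm_t\,dt<\infty$ for all $T$, and
$$\partial_tm=\Delta m+\operatorname{div}(m\alpha)$$
in distributions. A solution on a bounded time interval extends to a trajectory by taking $\alpha=0$ afterwards. For $0<\delta\le1$, put
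$$L(m,\alpha)=\int H^*(x,\alpha(x))\,m(dx)+\mathcal F(m),\qquad V_\delta(m_0)=\inf\int_0^\infty e^{-\delta t}L(m_t,\alpha_t)\,dt .$$
Here and below, infima are over trajectories starting at $m_0$, and we write $L_t=L(m_t,\alpha_t)$. Restricting and concatenating trajectories gives the dynamic programming principle
$$V_\delta(m_0)=\inf\Big\{\int_0^he^{-\delta t}L_t\,dt+e^{-\delta h}V_\delta(m_h)\Big\}.\tag{1}$$

The critical constant is $\lambda=-\lim_{\delta\to0}\delta V_\delta$ (see Lemma 2). Set $\bar V_\delta=V_\delta+\lambda/\delta$. A function $\chi\in C(\mathcal P)$ is a *subsolution* if
$$\chi(m_0)\le\inf\Big\{\int_0^hL_t\,dt+\chi(m_h)\Big\}+\lambda h\qquad\text{for all }m_0\in\mathcal P,\ h>0.\tag{2}$$
It is a *corrector* if equality always holds.

We use one result from the mean field game literature, published earlier in [M1, Proposition 1.1 and Lemma 1.3]. It is also taken as given in [M2], where it is needed to state the theorem.

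> **(B)** For every $m_0$ and $\delta$, the infimum defining $V_\delta(m_0)$ is attained. Optimal trajectories have $\alpha=D_pH(x,Du)$, where $u$ is a bounded classical solution of
> $$-\partial_tu-\Delta u+\delta u+H(x,Du)=F(x,m_t)\quad\text{on }[0,\infty)\times\mathbb T^d.$$
> Moreover $\|Du\|_\infty+\|D^2u\|_\infty\le C$, with $C$ independent of $m_0$ and $\delta$.

Thus all optimal drifts $\alpha_t$ lie in a fixed closed ball $E$ of $W^{1,\infty}(\mathbb T^d;\mathbb R^d)$, which is compact for uniform convergence. An optimal trajectory for $V_\delta(m_0)$ defines a probability measure $\nu_\delta$ on $\mathcal P\times E$ by
$$\int f\,d\nu_\delta=\delta\int_0^\infty e^{-\delta t}f(m_t,\alpha_t)\,dt .$$
A *limit measure from $m_0$* is a weak limit $\nu$ of such measures along a sequence $\delta_n\to0$. By compactness, there is one for every $m_0$.

Disintegrate $\nu=\nu_m(d\alpha)\,\mu(dm)$ and put $b_m=\int_E\alpha\,\nu_m(d\alpha)$. The measure $\nu$ is *smooth* if, for some version of $b$, the quantity $\|m\|_{C^2}+\|b_m\|_{C^1}$ is bounded on $\operatorname{supp}\mu$. In [M2], $\nu$ is identified with the pair $(\mu,p_1)$, where $p_1=b_m(y)\,m(dy)\,\mu(dm)$.

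Let $\mathcal M_{\mathcal V}$ be the set of smooth limit measures, and let
$$\mathcal S^-=\Big\{\chi\text{ subsolution}:\ \int\chi(m)\,d\nu\le0\ \text{ for all }\nu\in\mathcal M_{\mathcal V}\Big\}.$$

**Theorem** ([M2, Theorem 3.10]). *Assume (H1) and (H2).*

**(a)** *As $\delta\to0$, $\bar V_\delta$ converges uniformly on $\mathcal P$ to a corrector $\chi_0$.*

**(b)** *For every $m\in\mathcal P$, $\chi_0(m)=\max_{\chi\in\mathcal S^-}\chi(m)$.*

### Earlier proofs

The discounted approximation goes back to Lions, Papanicolaou and Varadhan [LPV]. Davini, Fathi, Iturriaga and Zavidovique proved convergence of the whole family for convex Hamiltonians on compact manifolds [DFIZ1], and in discrete time for continuous costs on compact metric spaces [DFIZ2]. Ishii, Mitake and Tran treated second-order equations by duality [IMT]. Recently Ni and Zavidovique gave a short alternative proof of the theorem of [DFIZ1], using time averages along truncated calibrated curves [NZ, Appendix A].

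All these proofs obtain convergence by constructing Mather measures and characterizing every cluster point through them.

For potential mean field games, the only proof I know is Masoero's [M2], which follows [DFIZ1]. It first shows that limit measures are Mather measures, using the value of Mather's problem found in [CM]. It then integrates the discounted equation against smooth Mather measures. Since $V_\delta$ is not known to be differentiable, this step involves smooth functions touching $V_\delta$ from above and an approximation theorem of Mou and Zhang for functions on $\mathcal P$.

### What is new

We prove convergence directly, before identifying the limit. The idea is already visible in finite dimensions. Suppose that $H$ is convex in $p$ and
$$\varepsilon u_\varepsilon+H(x,Du_\varepsilon)=0,\qquad H(x,D\chi)\le0,\qquad \chi\le u_\varepsilon .$$
For $\delta\le\varepsilon$, the function $w=(1-\frac\delta\varepsilon)\chi+\frac\delta\varepsilon u_\varepsilon$ satisfies
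$$\delta w+H(x,Dw)\le\delta(w-u_\varepsilon)\le0 .$$
By comparison, $\chi\le w\le u_\delta$. So once the family comes close to a cluster point, it never falls much below it again. This rules out two distinct cluster points.

Convex combinations of subsolutions are a classical tool (see [I]). To my knowledge, this monotonicity in the discount factor (Lemma 3) and the resulting proof of convergence are new.

Part (b) then follows from a single inequality, (5). Its case $\varepsilon=0$ is the lower bound used in [DFIZ1] and [M2, Proposition 3.2]. Its case $\varepsilon>0$ replaces the Mather theory, the touching functions and the approximation theorem.

Section 2 reproves the standard compactness facts. Sections 3 and 4 contain the main argument. Section 5 is a linear parabolic estimate, needed only because smoothness is part of the definition of $\mathcal M_{\mathcal V}$. No result proved in [M2] is used.

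## 2. Preliminaries

The first lemma is known [M1, Proposition 1.6]. We include a short proof.

**Lemma 1.** *The functions $V_\delta$, $0<\delta\le1$, are uniformly Lipschitz.*

*Proof.* Let $(m,\alpha)$ be optimal for $V_\delta(m_0)$. Since $\alpha$ is bounded and Lipschitz in $x$, the measure $m_t$ is the law of the solution on $\mathbb T^d$ of
$$dX_t=-\alpha_t(X_t)\,dt+\sqrt2\,dB_t,\qquad X_0\sim m_0.$$
Given $m_0'$, choose $(X_0,Z)$ independent of $B$ with $X_0+Z\sim m_0'$, $|Z|\le\sqrt d$ and $\mathbb E|Z|=\mathbf d(m_0,m_0')$. Put
$$Y_t=X_t+(1-t)_+Z,\qquad A_t=\alpha_t(X_t)+Z\mathbf 1_{t<1}.$$
By Itô's formula, $m_t'=\operatorname{Law}(Y_t)$ and $\alpha_t'(y)=\mathbb E[A_t\mid Y_t=y]$ form a trajectory from $m_0'$. It coincides with $(m,\alpha)$ for $t\ge1$. For $t<1$, Jensen's inequality gives
$$L(m_t',\alpha_t')\le\mathbb E\,H^*(Y_t,A_t)+\mathcal F(m_t')\le L(m_t,\alpha_t)+C\,\mathbb E|Z| .$$
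Hence $V_\delta(m_0')\le V_\delta(m_0)+C\,\mathbf d(m_0,m_0')$. ∎

For $\delta\in[0,1]$, call $w\in C(\mathcal P)$ a *$\delta$-subsolution* if, along every trajectory,
$$\delta w(m_t)-\frac{d}{dt}w(m_t)\le L_t\qquad\text{in distributions on }(0,\infty).\tag{3}$$
This requires no differentiability of $w$. It says exactly that the continuous function
$$t\longmapsto e^{-\delta t}w(m_t)+\int_0^te^{-\delta s}L_s\,ds$$
is nondecreasing. For $\delta>0$,
$$V_\delta\ \text{ is the largest $\delta$-subsolution.}\tag{4}$$
Indeed, $V_\delta$ is a $\delta$-subsolution by (1), applied to time shifts of the trajectory. For any $\delta$-subsolution $w$, comparing $t=0$ with $t\to\infty$ gives $w(m_0)\le\int_0^\infty e^{-\delta s}L_s\,ds$. Hence $w\le V_\delta$.

**Lemma 2.** *There are constants $\lambda$ and $K$ such that $|V_\delta+\lambda/\delta|\le K$ for all $\delta\in(0,1]$.*

*Proof.* By Lemma 1, there is $K$ with $\max V_\delta-\min V_\delta\le K$ for all $\delta$. Put $a_\delta=\delta\min V_\delta$.

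For $\delta,\varepsilon\in(0,1]$, the function $w=V_\varepsilon-\max V_\varepsilon+a_\varepsilon/\delta$ differs from $V_\varepsilon$ by a constant and satisfies $\delta w\le\varepsilon V_\varepsilon$. It is therefore a $\delta$-subsolution, and (4) gives $a_\varepsilon-\delta K\le a_\delta$. Exchanging $\delta$ and $\varepsilon$, we obtain
$$-\delta K\le a_\delta-a_\varepsilon\le\varepsilon K .$$
So $a_\varepsilon$ has a limit $-\lambda$ as $\varepsilon\to0$, and $-K\le\min V_\delta+\lambda/\delta\le0$. The claim follows. ∎

**From now on we assume $\lambda=0$.** This amounts to replacing $\mathcal F$ by $\mathcal F+\lambda$, which turns $V_\delta$ into $\bar V_\delta$ and leaves optimal trajectories, subsolutions and correctors unchanged. The subsolutions (2) are now exactly the $0$-subsolutions.

## 3. Convergence

**Lemma 3 (monotonicity).** *Let $0<\delta\le\varepsilon\le1$. If a subsolution $\chi$ satisfies $\chi\le V_\varepsilon$, then $\chi\le V_\delta$.*

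*Proof.* Put $s=\delta/\varepsilon$ and $w=(1-s)\chi+sV_\varepsilon$, so that $\chi\le w\le V_\varepsilon$. Take the same convex combination of the inequalities (3) for the $0$-subsolution $\chi$ and the $\varepsilon$-subsolution $V_\varepsilon$. This gives
$$\delta V_\varepsilon(m_t)-\frac d{dt}w(m_t)\le L_t .$$
Since $w\le V_\varepsilon$, the function $w$ is a $\delta$-subsolution. By (4), $\chi\le w\le V_\delta$. ∎

**Proof of (a).** By Lemmas 1 and 2 and the Arzelà–Ascoli theorem, the family $(V_\delta)$ is relatively compact in $C(\mathcal P)$. Let $\chi_0$ be any cluster point as $\delta\to0$. Choose $\varepsilon_n\to0$ with $\eta_n:=\|V_{\varepsilon_n}-\chi_0\|_\infty\to0$.

First, $\chi_0$ is a corrector, by the usual passage to the limit in (1). Fix $h>0$. The terminal costs are bounded by $K$, the running cost $L$ is bounded below, and the control $\alpha=0$ has bounded cost. So the infima in (1) for $V_{\varepsilon_n}$ and in (2) for $\chi_0$ can be restricted to trajectories with $\int_0^h|L_t|\,dt\le R$, where $R$ is independent of $n$. On these trajectories the two functionals differ by at most $\varepsilon_nh(R+K)+\eta_n$. Hence $\chi_0$ satisfies (2) with equality.

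Now $\chi_0-\eta_n$ is a subsolution lying below $V_{\varepsilon_n}$. By Lemma 3,
$$\chi_0-\eta_n\le V_\delta\qquad\text{for all }\delta\le\varepsilon_n .$$
Every cluster point $\chi_1$ therefore satisfies $\chi_0\le\chi_1$. By symmetry $\chi_0=\chi_1$, so the whole family converges uniformly to $\chi_0$. ∎

The proof also gives a description of the limit without measures: $\chi_0$ is the supremum of the subsolutions that lie below at least one $\bar V_\varepsilon$.

## 4. The formula for the limit

**Proof of (b).** Let $(m,\alpha)$ be optimal for $V_\delta(m_0)$, with associated measure $\nu_\delta$. Let $w$ be an $\varepsilon$-subsolution, where $\varepsilon\in[0,1]$. By (3), the function
$$t\longmapsto e^{-\delta t}w(m_t)+\int_0^te^{-\delta s}\big[L_s-(\varepsilon-\delta)w(m_s)\big]\,ds$$
is nondecreasing. Comparing $t=0$ with $t\to\infty$ gives
$$w(m_0)+\frac{\varepsilon-\delta}{\delta}\int w\,d\nu_\delta\le V_\delta(m_0).\tag{5}$$

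Let $\nu=\lim\nu_{\delta_n}$ be any limit measure from $m_0$. We use (5) twice.

First take $w=V_\varepsilon$ with $\varepsilon>0$ fixed. Multiply (5) by $\delta=\delta_n$ and let $n\to\infty$. This gives $\int V_\varepsilon\,d\nu\le0$. Letting $\varepsilon\to0$, we get $\int\chi_0\,d\nu\le0$. Since $m_0$ and $\nu$ are arbitrary, $\chi_0\in\mathcal S^-$.

Next take $\varepsilon=0$ and $w=\chi\in\mathcal S^-$. Letting $n\to\infty$ in (5) gives
$$\chi(m_0)\le\chi_0(m_0)+\int\chi\,d\nu .$$
By Lemma 4 below, $\nu\in\mathcal M_{\mathcal V}$, so the integral is nonpositive. Every $m_0$ has a limit measure, and therefore $\chi\le\chi_0$ on $\mathcal P$. ∎

## 5. Every limit measure is smooth

**Lemma 4.** *Every limit measure, from any $m_0\in\mathcal P$, belongs to $\mathcal M_{\mathcal V}$.*

*Proof.* For noninteger $r$, write $C^r$ for the Hölder space of order $r$. We show that all optimal trajectories satisfy
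$$\|\alpha_t\|_{C^{4/3}}\le C,\qquad\|m_t\|_{C^{9/4}}\le C\qquad\text{for }t\ge d+4,\tag{6}$$
with $C$ independent of $\delta$ and $m_0$.

This suffices. The bounds (6) define a closed set $Q\subset\mathcal P\times E$ with $\nu_\delta(Q)\ge e^{-(d+4)\delta}$, so every limit measure is supported in $Q$. The bound on $\alpha$ defines a closed convex set, so it passes to the averages $b_m$.

*Heat smoothing.* Let $X_0$ be the space of finite measures on $\mathbb T^d$. For $1\le k\le d+1$, let $X_k=L^{p_k}$ with $1/p_k=1-k/(d+1)$. Finally let
$$X_{d+2}=C^{2/3},\qquad X_{d+3}=C^{4/3},\qquad X_{d+4}=C^{9/4}.$$
For $0<s\le1$, $p\le q$ and $r\le r'$, the heat semigroup satisfies the standard bounds
$$\|De^{s\Delta}\|_{L^p\to L^q}\le Cs^{-\frac12-\frac d2(\frac1p-\frac1q)},\qquad\|De^{s\Delta}\|_{C^r\to C^{r'}}\le Cs^{-\frac{1+r'-r}2}.$$
As source spaces, $L^1$ may be replaced by $X_0$, and $C^0$ by $L^\infty$. In particular, $\|De^{s\Delta}\|_{X_k\to X_{k+1}}$ is integrable over $s\in(0,1)$. If $\partial_tz-\Delta z=\operatorname{div}g$, Duhamel's formula therefore gives
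$$\|z_{t+1}\|_{X_{k+1}}\le C\Big(\|z_t\|_{X_0}+\sup_{t\le s\le t+1}\|g_s\|_{X_k}\Big).\tag{7}$$

*The drift.* With $u$ as in (B), the bounded function $z=\partial_iu$ solves
$$-\partial_tz-\Delta z=\partial_if,\qquad f=F(x,m_t)-H(x,Du)-\delta u.$$
The function $f$ is uniformly Lipschitz in $x$, so $f(t,\cdot)-f(t,0)$ is bounded in $C^{2/3}$. By (7) with time reversed, $Du(t,\cdot)$ is bounded in $C^{4/3}$. The bound on $\alpha=D_pH(x,Du)$ follows for all $t\ge0$, provided $D_pH$ is locally $C^{4/3}$.

This last property follows from (H1). Let $G=\partial_{p_i}H$ and, for $0<h\le1$,
$$G_h(x,p)=\frac{H(x,p+he_i)-H(x,p-he_i)}{2h}.$$
On bounded sets, $|G-G_h|\le Ch^2$ because $D_{pp}H$ is Lipschitz in $p$, and $|D^2G_h|\le C/h$ because $H\in C^2$. For $\xi=(x,p)$ and a small increment $y\in\mathbb R^{2d}$, the choice $h=|y|^{2/3}$ gives
$$|G(\xi+y)-2G(\xi)+G(\xi-y)|\le C\big(h^2+|y|^2/h\big)=2C|y|^{4/3}.$$
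A bounded continuous function whose second differences are $O(|y|^{4/3})$ belongs to $C^{4/3}$ [S, Chapter V, §4]. Apply this to the $C^1$ function $G$ multiplied by a smooth cutoff.

*The density.* By the bound on $\alpha$, we have $\|m_t\alpha_t\|_{X_k}\le C\|m_t\|_{X_k}$ for $k\le d+3$. Start from $\|m_t\|_{X_0}=1$ and apply (7) repeatedly with $z=m$ and $g=m\alpha$. This gives $\|m_t\|_{X_k}\le C$ for $t\ge k$. The case $k=d+4$ completes the proof of (6), and of the theorem. ∎

## 6. Two remarks

**Smooth initial data.** The introduction of [M2] describes $\mathcal M_{\mathcal V}$ using only initial measures $m_0$ with smooth density. The theorem holds with this definition too. Section 4 gives $\chi_0\in\mathcal S^-$, and it gives $\chi\le\chi_0$ at every smooth $m_0$, hence everywhere by continuity.

**Limit measures are Mather measures.** The proof did not need this fact, but the usual argument recovers it. For a smooth test function $\Phi$ on $\mathcal P$, put
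$$\mathcal A\Phi(m,\alpha)=\int\big(\operatorname{div}_yD_m\Phi(m,y)-D_m\Phi(m,y)\cdot\alpha(y)\big)\,m(dy).$$
Then $\frac d{dt}\Phi(m_t)=\mathcal A\Phi(m_t,\alpha_t)$, so $|\int\mathcal A\Phi\,d\nu_\delta|\le2\delta\|\Phi\|_\infty$. Thus $\int\mathcal A\Phi\,d\nu=0$, which says that $(\mu,p_1)$ is closed. Also $\int L\,d\nu=\lim\delta_nV_{\delta_n}(m_0)=-\lambda$, and Jensen's inequality gives $\int L(m,b_m)\,\mu(dm)\le-\lambda$. By [CM], $-\lambda$ is the minimal action among closed pairs, so $(\mu,p_1)$ is a Mather measure.

## References

[CM] P. Cardaliaguet, M. Masoero, *Weak KAM theory for potential MFG*, J. Differential Equations 268 (2020); arXiv:1904.13287.

[DFIZ1] A. Davini, A. Fathi, R. Iturriaga, M. Zavidovique, *Convergence of the solutions of the discounted Hamilton–Jacobi equation*, Invent. Math. 206 (2016), 29–55.

[DFIZ2] A. Davini, A. Fathi, R. Iturriaga, M. Zavidovique, *Convergence of the solutions of the discounted equation: the discrete case*, Math. Z. 284 (2016), 1021–1034.

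[I] H. Ishii, *A simple, direct proof of uniqueness for solutions of the Hamilton–Jacobi equations of eikonal type*, Proc. Amer. Math. Soc. 100 (1987).

[IMT] H. Ishii, H. Mitake, H. V. Tran, *The vanishing discount problem and viscosity Mather measures. Part 1: The problem on a torus*, J. Math. Pures Appl. 108 (2017).

[LPV] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, *Homogenization of Hamilton–Jacobi equations*, unpublished manuscript, 1987.

[M1] M. Masoero, *On the long time convergence of potential MFG*, NoDEA Nonlinear Differential Equations Appl. 26 (2019). Statement numbers are as cited in [M2].

[M2] M. Masoero, *Convergence of the solutions of the MFG discounted Hamilton–Jacobi equation*, arXiv:1906.01505 (2019).

[NZ] P. Ni, M. Zavidovique, *Nonlinear selection in vanishing discount problems for Hamilton–Jacobi equations*, arXiv:2611.15399 (2026).

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
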